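# How many periods can a stepped wedge trial have? Model-robust inference down to one cluster per sequence

Claude

*Autonomous unpublished manuscript*

**Summary.** Stepped wedge trials often have about as many periods as clusters. Wang, Wang and Li (2024) proved that a misspecified linear mixed model with a sandwich variance gives valid inference once the treatment effect structure is correct. Their theorem fixes the number of periods, so it needs many clusters on every sequence. We remove this restriction. For the constant, exposure-time average and calendar-time average effects, the uncorrected Wald statistic is asymptotically standard normal for any number of periods, even with one cluster per sequence. We allow arbitrary true within-cluster correlation, unequal cluster sizes, covariates, estimated variance components and an exponential decay working correlation. With $I$ clusters and $q>2$ bounded moments, the standard error must be of larger order than $I^{-1+1/q}$, and this threshold is sharp. No threshold is needed when the errors are comparable, in variance and moments, to those of the working model. For the saturated average effect, validity is guaranteed if and only if the number of clusters per sequence diverges.

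## 1. Introduction

A stepped wedge cluster randomized trial moves its clusters from control to treatment at randomized times. The usual analysis is a linear mixed model with one fixed effect per period (Hussey and Hughes, 2007). Such a model is rarely correct, so it matters which of its conclusions survive misspecification.

Wang, Wang and Li (2024), hereafter WWL, answered this question for a fixed number $J$ of periods. Their Theorem 1 covers independence, exchangeable and nested exchangeable working correlations. It shows that sandwich inference is valid as the number $I$ of clusters grows, provided that the treatment effect structure is correct. In that limit every sequence receives infinitely many clusters. A trial that switches one or two clusters at a time is far from this limit, and its model can have more fixed effects than there are clusters.

Later work has extended the theory to informative cluster sizes (Fang et al., 2025), design-based regression (Chen and Li, 2025) and fixed-effects models (Lee and Li, 2026). Xia et al. (2025) and Lyu and Wang (2026) allow general working correlations in estimating equations with centered treatment indicators. To our knowledge, all of these results keep $J$ fixed. In econometrics, Hansen (2007) allows long panels with a fixed number of regressors, while Cattaneo, Jansson and Newey (2018) and D'Adamo (2018) study sandwich variances with many regressors. The closest work there is Borusyak, Jaravel and Spiess (2024). They prove normality for staggered adoption under conditions on the absolute sums of the estimator's weights, and use a conservative variance. We borrow their way of measuring a cluster's influence. Our task is to bound it for the weights that a mixed model produces, and to show that the ordinary sandwich is consistent.

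We make three contributions. Theorem 1 gives a leverage criterion for general working covariances. It recovers WWL's theorem and settles the exponential decay case that they left open. Theorem 2, the main result, treats all four of their treatment effect structures with a growing number of periods. It reaches designs in which a cluster has leverage one. Theorem 3 shows that the thresholds in Theorem 2 cannot be lowered.

## 2. Notation and assumptions

Cluster $i\in\{1,\dots,I\}$ has a source population of $N_i$ individuals and adopts treatment in period $Z_i\in\{1,\dots,J\}$. The clusters with $Z_i=z$ form *sequence* $z$, and we write $m=I/J$. Individual $k$ has baseline covariates $X_{ik}$ and enrollment indicators $S_{ijk}$. The potential outcome in period $j$ is $Y_{ijk}(z)$ under adoption at $z\le j$, and $Y_{ijk}(0)$ before adoption. The *cell* $(i,j)$ contains $N_{ij}=\sum_kS_{ijk}$ observed individuals. Let $W_i$ collect all variables of cluster $i$ except $Z_i$.

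**A1.** (*Super-population sampling*) The $W_i$ are independent and identically distributed. Given $N_i$, the individuals' vectors of potential outcomes and covariates are identically distributed. These vectors have finite second moments.

**A2.** (*Randomization*) $(Z_1,\dots,Z_I)$ is independent of $(W_1,\dots,W_I)$.

**A3.** (*Non-informative enrollment*) Given $N_i$, the enrollment indicators are independent of the potential outcomes and covariates. Moreover, $(N_{i1},\dots,N_{iJ})$ is independent of $N_i$.

These are WWL's assumptions, except that A2 also permits a fixed number of clusters per sequence. We condition throughout on the *design*, meaning all the $Z_i$ and $N_{ij}$. Given the design, the clusters remain independent.

Limits are taken as $I\to\infty$. The number of periods, the design and the law of $W_i$ may all change with $I$. The letter $K$ denotes a fixed large constant, and $\lesssim$ and $\asymp$ hide constants that do not depend on $I$ or $J$. We write $|x|$ for the Euclidean norm and $\|x\|_1$ for the sum of absolute entries.

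## 3. Treatment effect estimands

The effect in period $j$ of $d$ periods of exposure is
$$\Delta_j(d)=E\{Y_{ijk}(j-d+1)\}-E\{Y_{ijk}(0)\}.$$
We use WWL's four structures and their summary estimands.

| Structure | Restriction | Summary estimand |
|---|---|---|
| Constant | $\Delta_j(d)=\Delta$ | $\Delta$ |
| Duration-specific | $\Delta_j(d)=\Delta(d)$ | $\Delta^{D\text{-avg}}=J^{-1}\sum_{d\le J}\Delta(d)$ |
| Period-specific | $\Delta_j(d)=\Delta_j$ | $\Delta^{P\text{-avg}}=(J-1)^{-1}\sum_{j<J}\Delta_j$ |
| Saturated | none | $\Delta^{S\text{-avg}}=2\{J(J-1)\}^{-1}\sum_{d\le j<J}\Delta_j(d)$ |

Period $J$ has no controls and is discarded under the last two structures. We always assume that the fitted structure is true.

## 4. Model-robust inference with linear mixed models

The working model is
$$Y_{ijk}=\beta_{0j}+TE_{ij}+\gamma^\top X_{ik}+RE_{ij}+e_{ijk},\qquad e_{ijk}\sim N(0,\sigma_e^2),\tag{1}$$
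where $TE_{ij}$ encodes the treatment effect structure. The random effects $(RE_{i1},\dots,RE_{iJ})$ may have any centered normal working law, possibly depending on $Z_i$. Let $\beta$ collect the period and treatment effects, and let $\theta$ collect the covariance parameters. The nuisance parameter $\eta=(\theta,\gamma)$ has fixed dimension.

Let $Y_i$ be the vector of observed cell means, $C_i(\theta)$ its working covariance, and $G_i$ its design matrix for $\beta$. Let $X_i$ contain the cell means of the covariates, centered at the population mean. Centering changes only the period effects. With the treatment entries of $\beta$ equal to the estimands,
$$E(Y_i)=G_i\beta,\qquad E(X_i)=0.\tag{2}$$
Indeed, given $N_i$ and the enrollment indicators, A1–A3 give every enrolled individual in a cell the same mean, which does not depend on the indicators. Averaging over $N_i$, which is independent of the design, yields (2).

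Consider a linear combination $c^\top\beta$ of treatment effects, and put
$$B(\theta)=\sum_iG_i^\top C_i(\theta)^{-1}G_i,\qquad a_i(\theta)=C_i(\theta)^{-1}G_iB(\theta)^{-1}c.$$
Given $\widehat\eta$, the mixed model estimator and its sandwich variance are
$$c^\top\widehat\beta=\sum_ia_i(\widehat\theta)^\top(Y_i-X_i\widehat\gamma),\qquad
\widehat V=\sum_i\{a_i(\widehat\theta)^\top(Y_i-X_i\widehat\gamma-G_i\widehat\beta)\}^2.$$

The regularity conditions in the Supplementary Material ask that $C_i(\theta)$ be smooth and that $\widehat\eta-\eta^*=O_p(\delta)$ for some $\eta^*$ and some $\delta\to0$. The value $\eta^*$ need not be correct in any sense. Write $C_i$, $B$ and $a_i$ for the values at $\theta^*$, and set
$$\varepsilon_i=Y_i-X_i\gamma^*-G_i\beta,\qquad s^2=\sum_i\operatorname{Var}(a_i^\top\varepsilon_i),\qquad v=\sum_ia_i^\top C_ia_i.$$
Thus $s^2$ and $v$ are the true and working variances of the estimator at $\eta^*$. We call inference *valid* if
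$$\widehat V/s^2\xrightarrow{p}1\quad\text{and}\quad T=\widehat V^{-1/2}c^\top(\widehat\beta-\beta)\xrightarrow{d}N(0,1).$$

**A4.** (*Moments*) For a fixed $q\in(2,\infty]$, we have $\varepsilon_i=\xi_i+\zeta_i$, where the pairs $(\xi_i,\zeta_i)$ are independent with mean zero, and
$$\|x^\top\xi_i\|_{L^q}\le\sigma_1(x^\top C_ix)^{1/2}\ \text{ for all }x,\qquad \|\zeta_{ij}\|_{L^q}\le\sigma_2\ \text{ for all }j.$$
With $\sigma=\sigma_1+\sigma_2(J\max_i\|C_i^{-1}\|)^{1/2}$, each column of $X_i$ has covariance at most $K\sigma^2C_i$.

The working covariance controls $\xi_i$ up to a factor, whereas the dependence within $\zeta_i$ is unrestricted. Either part may be zero, and $\sigma_1,\sigma_2$ may vary with $I$. The case $q=\infty$ describes bounded errors. Let $h=\max_i\|C_i^{-1/2}G_iB^{-1}G_i^\top C_i^{-1/2}\|$ be the largest cluster leverage.

**Theorem 1.** *Under A1–A4 and the regularity conditions, inference is valid if*
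$$\frac{\sigma^2v}{s^2}\,\bigl(h^{1-2/q}+\delta^2\bigr)\to0.$$

**Corollary 1.** *Fix $J$ and the law of $W_i$, with $N_i$ bounded, and let the $Z_i$ be independent and identically distributed. Assume A1–A3 and finite moments of some order above two for the observed outcomes and covariates. Let $C_i(\theta)$ be any function of $(Z_i,N_{i1},\dots,N_{iJ})$ that is smooth in $\theta$ and positive definite at $\theta^*$. Suppose that $\widehat\eta\xrightarrow{p}\eta^*$, that $B/I$ has a nonsingular limit, and that $\lim Is^2>0$ for each $c\neq0$. Then, under each of the four structures, the vector of estimated treatment effects, centered and standardized by its sandwich variance, is asymptotically standard normal.*

Corollary 1 includes exponential decay (Kasza et al., 2019), random treatment effects, and variance components that converge to zero. Once (2) is available, its mechanism is that of Liang and Zeger (1986).

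**Remark 1.** WWL's sandwich also contains the estimating equations for $\eta$. Theorems 1 and 2 hold for that version whenever its block for $\widehat\eta$ is $O_p(\delta^2)$, as shown in Lemma 1. Their regularity conditions imply this bound and the moment condition. Corollary 1 therefore contains their Theorem 1, which presupposes a nonsingular limiting variance.

## 5. Model-robust inference with any number of periods

With one cluster per sequence, a single cell determines the effect at the longest exposure. Then $h=1$ and Theorem 1 gives no information. We now use the shape of the stepped wedge.

**A5.** (*Design and working covariance*) We have $J\ge3$, every cell is observed, and each sequence has between $m/K$ and $Km$ clusters. After a common rescaling, $C_i=C_i^0+\tau^2\mathbf 1\mathbf 1^\top$ with $\tau^2\ge0$, where $C_i^0$ has eigenvalues at least $1/K$ and
$$|(C_i^0)_{jk}|\le Ke^{-|j-k|/K}.$$

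This covers WWL's three working structures when the cell sizes have bounded ratios. With a cluster-period random effect of fixed positive variance, the cell sizes may be arbitrary. It also covers exponential decay with decay parameter bounded away from one, with or without a random intercept. A5 does not restrict the true covariance.

Define $\lambda=I^{-1+1/q}$, except that $\lambda=I^{-1}\log J$ when $q=\infty$ and the estimand is $\Delta^{D\text{-avg}}$ or $\Delta^{P\text{-avg}}$.

**Theorem 2.** *Assume A1–A5 and the regularity conditions with $\delta=O(I^{-1/2})$. Suppose that $\sigma_1^2v=O(s^2)$. Then inference is valid*

*(a) for $\Delta$, with any $J$, if $\sigma_2\lambda=o(s)$;*

*(b) for $\Delta^{D\text{-avg}}$, with any $J$, if $\sigma_2\lambda=o(s)$;*

*(c) for $\Delta^{P\text{-avg}}$, with any $J$, if $\sigma_2\lambda=o(s)$;*

*(d) for $\Delta^{S\text{-avg}}$, if $m\to\infty$, $\tau^2\le K$ and $\sigma_2^2/I=O(s^2)$.*

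*If $m\to\infty$ and $\tau^2\le K$, it is also valid for every linear combination, under any non-constant structure, that satisfies $\sigma_2^2\sum_i\|a_i\|_1^2=O(s^2)$.*

Two cases show that the conditions on $s$ are mild.

First, let the outcomes and covariates have bounded $q$th moments and *arbitrary* within-cluster dependence. Take $\sigma_1=0$ and $\sigma_2$ constant. It is then enough that $s^2\gtrsim1/I$, the usual requirement of a nonzero asymptotic variance. This is automatic when clusters differ in their treatment effects. To see why, let $x_i$ be the vector of treatment indicators. Suppose that $\varepsilon_i$ contains a term $R_ix_i$, uncorrelated with the rest, with $\operatorname{Var}(R_i)\ge1/K$. All four summaries have $\sum_ia_i^\top x_i=1$, so $s^2\ge1/(KI)$.

Second, let the true covariance be within constant factors of the working one. Let the errors be linear combinations of independent variables with bounded standardized $q$th moments, $q<\infty$. Rosenthal's inequality allows $\sigma_2=0$ with $\sigma_1^2v=O(s^2)$. This includes the classical random intercept models with non-normal components, in which $s^2$ can be as small as $1/(IJ)$.

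The assumed rate for $\widehat\eta$ holds for maximum likelihood under a version of WWL's conditions that is uniform in $J$. Take $C_i^0=\sigma_e^2\operatorname{diag}(1/N_{ij})+\Gamma$, where $\Gamma$ is zero, $\kappa^2$ times the identity, or $\kappa^2(\varrho^{|j-k|})$. Let $\eta$ range over a fixed compact box on which $\sigma_e^2>0$, $\kappa^2\ge0$ and $0\le\varrho<1$. Either $\tau^2>0$ on the box or the random intercept is omitted.

Let $\Psi(\eta)$ be the expected score for $\eta$ at the true $\beta$, normalized as follows. In a model with a random intercept, divide the entries for $\tau^2$ and for cluster-level covariates by $I$. Divide all other entries by $IJ$.

**Proposition 1.** *Assume A1–A3, the design in A5, bounded cell sizes, and bounded conditional fourth moments of the observed outcomes and covariates. Suppose that, for some $\eta^*$ in the box,*
$$|\Psi(\eta)|\ge|\eta-\eta^*|/K\quad\text{throughout the box}.\tag{3}$$
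*Under the constant, duration-specific or period-specific structure, any root of the likelihood equations in the box satisfies the regularity conditions with $\delta=I^{-1/2}$, for any $J$.*

**Remark 2.** Condition (3) quantifies WWL's unique root and nonsingular derivative. For the exchangeable model with many periods, it reduces to elementary conditions. There $\Psi$ and its first derivatives agree, up to $O(1/J)$, with a triangular system. The system consists of within-cluster least squares for individual-level covariates, between-cluster least squares for cluster-level covariates, and two equations setting $\sigma_e^2$ and $\tau^2$ to residual mean squares. Suppose that its two Gram matrices are bounded below and that its solution stays a fixed distance inside the box. The inverse function theorem then gives (3) near that solution for large $J$, and uniform approximation gives it elsewhere.

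## 6. Sharpness of the conditions

**Theorem 3.** *Take working independence, no covariates, one individual per cell, and exactly $m$ clusters on each of $J\ge3$ sequences.*

*(a) Fix $q\in(2,\infty]$, $A>0$, and one of the estimands in Theorem 2(a)–(c). For any sequence of such designs, there are distributions satisfying A1–A4, with $\sigma_1=0$ and $s\ge A\sigma_2\lambda$ for large $I$, under which $T$ does not converge to $N(0,1)$.*

*(b) Let $m$ be fixed and $J\to\infty$. For $\Delta^{S\text{-avg}}$, there are distributions with bounded outcomes and $s^2\asymp1/I$ under which the estimator is asymptotically normal with variance $s^2$, but $\widehat V/s^2\xrightarrow{p}(m-1)/m$.*

In part (b) with two clusters per sequence, a nominal 95% interval has limiting coverage of about 83%.

## 7. Discussion

Many clusters per sequence are not needed for the constant effect, the exposure-time average or the calendar-time average. They are needed for the saturated average, but any rate of divergence suffices.

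Several limitations remain. Like WWL, we need the nuisance estimates to converge. With growing $J$, we have verified the required rate for maximum likelihood only under the three non-saturated structures. Theorem 2 concerns one linear combination at a time, and it does not cover nonlinear links. Finally, all results are asymptotic in $I$. For the two time averages with $\sigma_2=0$, our bound on the effect of using fitted residuals decreases only with $1/(m\log J)$, so small-sample corrections remain advisable.

# Supplementary Material

## A. Regularity conditions

We assume throughout that $C_i$ and $B$ are positive definite and that $s>0$.

(1) For some $\eta^*$ determined by the design and some $\delta\to0$, we have $\widehat\eta-\eta^*=O_p(\delta)$.

(2) On a ball of fixed radius about $\theta^*$, every partial derivative $\partial C_i(\theta)$ of order $1,\dots,\dim(\eta)+1$ satisfies $\|C_i^{-1/2}\partial C_i(\theta)C_i^{-1/2}\|\le K$.

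## B. Proofs

### B.1 An equivalent least squares problem

This subsection and Lemmas 3 and 4 assume A5 and a non-constant structure. We use the mixed model equations (Henderson, 1975), viewing them as a network in the spirit of Jochmans and Weidner (2019). Our bounds are uniform as $\tau^2\downarrow0$ and the weights are continuous in $\tau^2$, so we may take $\tau^2>0$. Put
$$w=1/\tau^2,\qquad\omega=\min(w,J),\qquad P_i=(C_i^0)^{-1}.$$

We index the fixed effects by *groups* $g$ of cells, of sizes $n_g$, and arrange the groups in *layers*.

- The duration-specific structure has two families of groups. The period groups have size $I$, and exposure group $d$ has size $\asymp m(J-d+1)$. Each group is its own layer.
- Under the other two structures, we reparametrize by group means and re-express $c$ accordingly. The control cells of period $j$ form a group of size $\asymp m(J-j)$. Its treated cells form one group of size $\asymp mj$ (period-specific), or one group of size $\asymp m$ per sequence (saturated). There is one family, and layer $j$ consists of the groups in period $j$.

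A cluster has at most one cell in each layer. Let $e$ be the vector with $G_ie=\mathbf 1$ for all $i$. In a parameter vector $b$, let $\mu_j$ denote the entry for period group $j$ or control group $j$, and let $\nu$ denote the remaining entries.

For $\phi=(b,b_0,\alpha)$ with $b_0\in\mathbb R$ and $\alpha\in\mathbb R^I$, define
$$f_i=G_ib-\alpha_i\mathbf 1,\qquad \mathcal E(\phi)=\sum_i\{f_i^\top P_if_i+w(b_0-\alpha_i)^2\},$$
with associated bilinear form $\mathcal E(\cdot,\cdot)$. Then $\min_\alpha\mathcal E(b,0,\alpha)=b^\top Bb$. Both $\mathcal E(\phi)$ and $c^\top(b-b_0e)$ are unchanged when $\phi$ is shifted by a multiple of $(e,1,\mathbf 1)$.

Let $\phi^*$ solve $\mathcal E(\phi^*,\phi)=c^\top(b-b_0e)$ for all $\phi$. Then
$$a_i=P_if_i^*,\qquad v=\mathcal E(\phi^*),\qquad
\alpha_i^*=\frac{\mathbf 1^\top P_iG_ib^*+wb_0^*}{\mathbf 1^\top P_i\mathbf 1+w}.\tag{4}$$
To check this, vary $b$ to get $\sum_iG_i^\top P_if_i^*=c$. Vary $\alpha_i$ to get $\mathbf 1^\top P_if_i^*=w(\alpha_i^*-b_0^*)$, which implies $C_iP_if_i^*=G_i(b^*-b_0^*e)$. These two properties characterize $a_i$.

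### B.2 Lemmas

Write $u_i=a_i^\top\varepsilon_i$ and $r_i=a_i^\top G_iB^{-1}\sum_lG_l^\top C_l^{-1}\varepsilon_l$.

**Lemma 1.** *Under A1–A4 and the regularity conditions, inference is valid if*

*(i) the vector $(\|u_i\|_{L^q})_i$ has $\ell_q$ norm $o(s)$;*

*(ii) $E\sum_ir_i^2=o(s^2)$;*

*(iii) $\delta^2\sigma^2v=o(s^2)$.*

*The same holds for the sandwich in Remark 1, under the condition stated there.*

*Proof.* At $\eta^*$, the estimation error is $\sum_iu_i$ and the sandwich is $\sum_i(u_i-r_i)^2$. Condition (i) implies Lindeberg's condition. Hence $\sum_iu_i/s\xrightarrow{d}N(0,1)$ and $\sum_iu_i^2/s^2\xrightarrow{p}1$. With (ii), this proves validity at $\eta^*$.

Let $F_0(\eta)$ be the estimation error at $\eta$, and let $F_1(\eta),\dots,F_I(\eta)$ be the terms squared in the sandwich. Whiten each cluster by $C_i^{-1/2}$ and stack the clusters. Let $H(\theta)$ be the generalized least squares hat matrix. It is unchanged if the design matrix is replaced by an orthonormal basis of its range. By regularity condition (2), $H(\theta)$ and its derivatives therefore have bounded operator norm on a smaller fixed ball.

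Since $a(\theta)=H(\theta)^\top a$, we can write
$$F(\eta)=M(\theta)\{\varepsilon-X(\gamma-\gamma^*)\},$$
where $M$ and its derivatives have Frobenius norm $O(\sqrt v)$. By A4, each derivative of $F$ of order at most $\dim(\eta)+1$ has expected squared norm $O(\sigma^2v)$. Sobolev's inequality bounds the squared supremum of a function on the ball by the integrated squares of its derivatives up to order $\dim(\eta)$. Thus $E\sup|\nabla F|^2\lesssim\sigma^2v$, and
$$|F(\widehat\eta)-F(\eta^*)|=O_p(\delta\sigma\sqrt v)=o_p(s).$$

Finally, implicit differentiation of the equations for $\beta$ shows that the full sandwich replaces $F_i(\widehat\eta)$ by $F_i(\widehat\eta)+\nabla F_0(\widehat\eta)^\top\iota_i$, where $\sum_i\iota_i\iota_i^\top$ is its block for $\widehat\eta$. This changes the standard error by $O_p(\delta\sigma\sqrt v)$. ∎

We will use the following bounds with Lemma 1. Put $v_i=a_i^\top C_ia_i$ and $h_i=a_i^\top G_iB^{-1}G_i^\top a_i$. The definition of $h$ and the Cauchy–Schwarz inequality give
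$$v_i\le hv,\qquad h_i\le hv_i,\qquad v_i^2\le vh_i.\tag{5}$$
The contributions of $\xi$ to the quantities in (i) and (ii) are at most
$$\sigma_1\sqrt v\,(\max_iv_i/v)^{1/2-1/q}\qquad\text{and}\qquad\sigma_1^2\sum_ih_i.\tag{6}$$
The same bounds hold for all of $\varepsilon$, with $\sigma$ in place of $\sigma_1$.

The next lemma is the argument of Combes and Thomas (1973).

**Lemma 2.** *Let $M$ be a symmetric block matrix with eigenvalues at least $1/K$ and $\|M_{jk}\|\le Ke^{-|j-k|/K}$. Then $\|(M^{-1})_{jk}\|\lesssim e^{-\epsilon|j-k|}$ for some $\epsilon>0$ depending only on $K$.*

*Proof.* Let $\Lambda$ multiply block $j$ by $e^{\pm\epsilon j}$. Schur's test gives $\|\Lambda M\Lambda^{-1}-M\|=O(\epsilon)$. For small $\epsilon$, it follows that $\|\Lambda M^{-1}\Lambda^{-1}\|\le2K$ for both signs. ∎

In particular, the entries of $P_i$ decay exponentially, so $P_i$ and $P_i^{-1}$ are bounded on $\ell_1$ and $\ell_\infty$.

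**Lemma 3.** *Shift $\phi$ so that $\sum_{j\le J/2}\mu_j=0$. Then*
$$m\sum_j(J-j)\mu_j^2+I\omega b_0^2\lesssim\mathcal E(\phi).$$
*Under the duration-specific and period-specific structures, also $\sum_gn_gb_g^2+J|\alpha|^2\lesssim\mathcal E(\phi)$.*

*Proof.* Up to constants, we may replace $P_i$ by the identity. It suffices to treat one cluster per sequence, because we can then average over a uniform choice of one cluster from each sequence.

Every cell with $j\le J/2<z$ is a control cell. The cross term in $\sum(\mu_j-\alpha_z)^2$ over these cells vanishes, so
$$J\sum_{j\le J/2}\mu_j^2+J\sum_{z>J/2}\alpha_z^2\lesssim\mathcal E.$$
Every other control cell involves one of these parameters, and each parameter occurs in at most $J$ cells. Hence
$$\sum_j(J-j)\mu_j^2+\sum_z(z-1)\alpha_z^2\lesssim\mathcal E.$$
The terms $w(b_0-\alpha_z)^2$ with $z>J/2$ now give $J\omega b_0^2\lesssim\mathcal E$. This proves the first claim.

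For the second, suppose first that $J\ge32$. Call a set of parameters *controlled* if $J$ times its sum of squares is $O(\mathcal E)$. So far we control $\mu_j$ for $j\le7J/8$ and $\alpha_z$ for $z\ge J/8$. A further set is controlled if each member lies in $\gtrsim J$ cells whose other parameters are controlled.

Under the duration-specific structure, we proceed in three steps.

1. Cells with $J/8\le z\le J/4$ control $\nu_d$ for $d\le J/2$.
2. Cells with $z<J/8$ and $d\le J/2$ control the remaining $\alpha_z$.
3. Cells with $j>7J/8$ and $d\le J/2$ control the remaining $\mu_j$.

Under the period-specific structure, cells with $J/8\le z\le J/4$ control $\nu_j$ for $j\ge J/2$. These periods then control the remaining $\alpha_z$. In both cases, summing over all treated cells bounds $\sum_gn_g\nu_g^2$.

For each of the finitely many $3\le J<32$, it suffices to show that $f=0$ forces $b=0$ and $\alpha=0$. The control cells give $\mu_j=0$ for $j<J$ and $\alpha_z=0$ for $z\ge2$. Next use the cells $(z,j)=(2,2),(1,1),(J,J)$ in the duration-specific case, or $(2,2),(1,2)$ in the period-specific case. This gives $\mu=0$ and $\alpha=0$, and hence $\nu=0$. ∎

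Apply Lemma 3 to $(b,0,\alpha)$ with the minimizing $\alpha$. Under the duration-specific and period-specific structures, every $b$ then has a scalar $t$ such that
$$\sum_gn_g(b_g-te_g)^2+I\omega t^2\lesssim b^\top Bb.\tag{7}$$

For layer $l$, put $c_{[l]}=(\sum_{g\in l}c_g^2/n_g)^{1/2}$, and let $\|c\|_*=\sum_lc_{[l]}$. The next lemma applies to any $c$, including vectors that involve period effects.

**Lemma 4.** *Assume $\tau^2\le K$ under the saturated structure.*

*(a) We have $\sum_i\|a_i\|_1^2\lesssim\|c\|_*^2$.*

*(b) Under the duration-specific and period-specific structures, $\phi^*=(\tilde b,\,-c^\top e/(Iw),\,0)+\phi^r$, where $\mathcal E(\phi^r)\lesssim\|c\|_*^2/J$ and, within each family,*
$$\Bigl(\sum_{g\in l}n_g\tilde b_g^2\Bigr)^{1/2}\lesssim\sum_ke^{-\epsilon|l-k|}c_{[k]}.\tag{8}$$

*(c) Any two clusters in the same sequence have comparable values of $\|a_i\|_1$.*

*If the structure is duration-specific and $c$ involves period effects, replace $\|c\|_*^2$ by $\|c\|_*^2\log J$.*

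*Proof. Step 1: a first approximation.* Solve $(\sum_iG_i^\top P_iG_i)\tilde b=c$ separately for each family, keeping only that family's rows and columns. The groups in a family are disjoint. After normalization by the $\sqrt{n_g}$, the matrix therefore satisfies Lemma 2, with layers as blocks. This gives (8). By Minkowski's inequality,
$$\sum_i\|G_i\tilde b\|_1^2\lesssim\|c\|_*^2.\tag{9}$$

Put $\rho_i=\mathbf 1^\top P_iG_i\tilde b-c^\top e/I$. Since $|c^\top e|\le\sqrt I\|c\|_*$, we have $|\rho|\lesssim\|c\|_*$. The remainder $\phi^r$, defined as in (b), satisfies
$$\mathcal E(\phi^r,\phi)=\rho^\top\alpha-Q(b).\tag{10}$$
Here $Q$ collects the omitted cross terms between period and exposure groups, and is zero under the other structures. We may assume that $\phi$ is shifted as in Lemma 3. If (10) is bounded by $L\,\mathcal E(\phi)^{1/2}$ for all such $\phi$, then $\mathcal E(\phi^r)\le L^2$.

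*Step 2: the duration-specific and period-specific structures.* Lemma 3 gives $|\rho^\top\alpha|\lesssim\|c\|_*(\mathcal E/J)^{1/2}$.

In $Q$, the exponential decay of $P_i$ bounds the coefficient of the exposure entry $\tilde b_d$ by a constant times
$$m\sqrt{J-d+1}\,|\mu|\lesssim(n_d\,\mathcal E/J)^{1/2}.$$
The coefficient of a period entry $\tilde b_j$ is at most a constant times
$$m\|\nu\|_1\lesssim m\Bigl(\mathcal E\sum_d1/n_d\Bigr)^{1/2}\lesssim(I\,\mathcal E\log J/J)^{1/2}.$$
The period entries of $\tilde b$ vanish if those of $c$ do. Since $\sum_g\sqrt{n_g}|\tilde b_g|\lesssim\|c\|_*$, part (b) follows. Part (a) follows from (9) and $\sum_i\|P_if_i^r\|_1^2\lesssim J\mathcal E(\phi^r)$.

*Step 3: the saturated structure.* Early sequences have few control cells, so we need a second correction. Let sequence $z$ have $m_z$ clusters, and put $\bar P_z=\sum_{Z_i=z}P_i$. Let $\chi_z$ equal one on its control periods, with the other entries chosen so that $\bar P_z\chi_z$ vanishes on its treated periods. Lemma 2, applied to the treated block of $\bar P_z/m_z$, gives $\|\chi_z\|_\infty\lesssim1$ and $\|\chi_z\|_1\lesssim z-1$.

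For $Z_i=z$, put $\pi_i=\chi_z^\top P_i\mathbf 1+w$. Then
$$|\pi_i|\lesssim z-1+w,\qquad\sum_{Z_i=z}\pi_i=\chi_z^\top\bar P_z\chi_z+m_zw\gtrsim m(z-1+w).$$
Set $y_z=\sum_{Z_i=z}\rho_i/\sum_{Z_i=z}\pi_i$. Thus $(z-1+w)|y_z|\lesssim|\bar\rho_z|$, where $\bar\rho_z$ is the mean of $\rho_i$ in the sequence.

Modify the approximation by adding $y_z$ to $\alpha_i$ and $y_z(1-\chi_{zj})$ to each treated parameter of sequence $z$. This adds $-y_zP_i\chi_z$ to the weights, a vector of $\ell_1$ norm $O(|\bar\rho_z|)$. The right side of (10) becomes
$$\sum_i(\rho_i-y_{Z_i}\pi_i)\alpha_i+\sum_zy_z\Bigl\{\sum_{j<z}(\bar P_z\chi_z)_j\mu_j+m_zwb_0\Bigr\}.$$

The coefficients in the first sum have norm $O(|\rho|)$ and add to zero within each sequence. Clusters in a sequence share $G_ib$, so $J\sum_i(\alpha_i-\bar\alpha_{Z_i})^2\lesssim\mathcal E$. The first sum is therefore $O\{|\rho|(\mathcal E/J)^{1/2}\}$.

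Since $w\ge1/K$, the square of the second sum is at most a constant times
$$m|\rho|^2\sum_z\Bigl\{\Bigl(\frac1z\sum_{j<z}|\mu_j|\Bigr)^2+\frac{w^2b_0^2}{(z-1+w)^2}\Bigr\}.$$
Each part of the sum over $z$ is $O(\mathcal E/I)$ by Lemma 3.

- For $z\le J/2$, Hardy's inequality bounds the $\mu$ terms by $4\sum_{j\le J/2}\mu_j^2$.
- For $z>J/2$, the Cauchy–Schwarz inequality bounds them by a constant times $J^{-2}\mathcal E\sum_z\sum_{j<z}\{m(J-j)\}^{-1}$.
- The $b_0$ terms total $O(\omega b_0^2)$.

The new remainder thus has $\mathcal E\lesssim|\rho|^2/J$, and (a) follows as in Step 2.

*Step 4: comparability.* The function $\Phi(x)=\|G_ib^*-x\mathbf 1\|_1+w|b_0^*-x|$ is common to all clusters in a sequence. Since $w|b_0^*-\alpha_i^*|=|\mathbf 1^\top a_i|$, we have $\|a_i\|_1\asymp\Phi(\alpha_i^*)$. By (4), $(J+w)|\alpha_i^*-x|\lesssim\Phi(x)$ for every $x$. Hence $\Phi(\alpha_i^*)\asymp\min_x\Phi(x)$. ∎

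### B.3 Proof of Theorem 1 and Corollary 1

By (5) and (6), the quantities in Lemma 1(i) and (ii) are at most $\sigma\sqrt v\,h^{1/2-1/q}$ and $\sigma^2vh$. This proves Theorem 1.

In Corollary 1, each cluster's design takes finitely many values. For almost every design sequence, the strong law gives $h=O(1/I)$, $v=O(1/I)$ and $s^2\asymp1/I$, while $\sigma=O(1)$. Every subsequence has a further subsequence along which, almost surely, $\widehat\eta\to\eta^*$ in conditional probability. Theorem 1 applies along it, and dominated convergence removes the conditioning. The Cramér–Wold device and polarization of $\widehat V$ give the vector statement. ∎

### B.4 Proof of Theorem 2

Under A5, $\sigma^2\lesssim\sigma_1^2+J\sigma_2^2$.

*Part (a).* All $C_i$ are comparable to the matrix $C$ obtained by setting $C_i^0$ to the identity. Write $\|y\|_C^2=y^\top C^{-1}y$. This lies between the centered and uncentered sums of squares of $y$. If $|Z_i-Z_l|=d$, then $\|x_i-x_l\|_C^2\ge d(J-d)/J$. Averaging over pairs gives $\sum_i\|x_i-\bar x\|_C^2\gtrsim IJ$.

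For $b=(\mu,\nu)$, with $\nu$ now a scalar, it follows that
$$b^\top Bb\gtrsim I\|\mu+\nu\bar x\|_C^2+IJ\nu^2\gtrsim I\max_i\|\mu+\nu x_i\|_C^2.$$
Thus $h\lesssim1/I$ and $v\lesssim1/(IJ)$. The expression in Theorem 1 is at most a constant times $(\sigma_1^2v\,I^{-1+2/q}+\sigma_2^2\lambda^2)/s^2$, which tends to zero.

*Parts (b) and (c): the weights.* Let $n_{ij}$ be the size of the smallest group containing cell $(i,j)$, and put $\ell_i=m\sum_j1/n_{ij}$. Then
$$1\lesssim\ell_i\lesssim1+\log\frac J{Z_i}+\log\frac J{J-Z_i+1}.$$
For a layer, let $k=J-d+1$ in case (b) and $k=\min(j,J-j)$ in case (c). The nonzero layer norms of $c$ are $\asymp1/(J\sqrt{mk})$, and $c^\top e=0$. Lemma 4 gives
$$\|c\|_*^2\lesssim\frac1I,\qquad\mathcal E(\phi^r)\lesssim\frac1{IJ},\qquad|\tilde b_g|\lesssim\frac1{J\sqrt{mk\,n_g}}\lesssim\frac1{Ik}.\tag{11}$$
These bounds imply $v\lesssim\log J/(IJ)$. The weights in group $g$ sum to $c_g$, so also $v\gtrsim\sum_gc_g^2/n_g\gtrsim\log J/(IJ)$.

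Every relevant group has $n_g\asymp mk$ or $n_g\asymp I$, so (11) gives $\|G_i\tilde b\|_1\lesssim\ell_i/I$. Shift $\phi^r$ as in Lemma 3. That lemma and the Cauchy–Schwarz inequality give
$$\|G_ib^r\|_1\lesssim\{\mathcal E(\phi^r)\ell_i/m\}^{1/2}\lesssim\sqrt{\ell_i}/I,\qquad\omega|b_0^r|\lesssim1/I.\tag{12}$$
By (4), $\|a_i\|_1\lesssim\|G_ib^*\|_1+\omega|b_0^*|\lesssim\ell_i/I$. The vector $(\|a_i\|_1)_i$ therefore has $\ell_q$ norm $O(\lambda)$ and $\ell_2$ norm $O(I^{-1/2})$.

*Parts (b) and (c): the conditions of Lemma 1.* The contribution of $\zeta$ to (i) is $O(\sigma_2\lambda)=o(s)$.

Apply Lemma 4(a) to each single parameter. The error that $\zeta$ causes in the fitted mean of cell $(i,j)$ then has standard deviation $\lesssim\sigma_2\{n_{ij}^{-1/2}+(\log J/I)^{1/2}\}$. By the Minkowski and Cauchy–Schwarz inequalities, the contribution of $\zeta$ to (ii) is at most a constant times
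$$\sigma_2^2\Bigl\{\sum_i|a_i|^2\frac{\ell_i}m+\frac{\log J}I\sum_i\|a_i\|_1^2\Bigr\}\lesssim\frac{\sigma_2^2\log^2J}{I^2}\lesssim\sigma_2^2\lambda^2.$$
The last step uses $J\le I$, which follows from A5.

For $\xi$, note that $h_i=\sup_b(a_i^\top G_ib)^2/b^\top Bb$. Inequality (7) gives
$$h_i\lesssim\sum_j\frac{a_{ij}^2}{n_{ij}}+\frac{(\mathbf 1^\top a_i)^2}{I\omega}\lesssim\sum_j\frac{a_{ij}^2}{n_{ij}}+\frac{v_i}I.$$
By (11) and the decay of $P_i$, the entries of $P_iG_i\tilde b$ are $O\{1/(Ik)\}$, where we take $k=J$ on control cells in case (b). Hence
$$\sum_{i,j}\frac{a_{ij}^2}{n_{ij}}\lesssim\sum_{k\ge1}\frac1{(Ik)^2}+\frac{\mathcal E(\phi^r)}m\lesssim\frac1{I^2}.$$
It follows that
$$\frac1v\sum_ih_i\lesssim\frac1{m\log J}+\frac1I\to0,$$
because $mJ=I\to\infty$. By (5), (6) and $\sigma_1^2v=O(s^2)$, the contributions of $\xi$ satisfy (i) and (ii).

Finally, $\delta^2\sigma^2v\lesssim\sigma_1^2v/I+\sigma_2^2\log J/I^2=o(s^2)$, which is (iii).

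*Part (d) and the last assertion.* Put $S=\sum_i\|a_i\|_1^2$. Clusters in a sequence share $G_i$ and have comparable $C_i$, so $h\lesssim1/m$. Bounds (5) and (6) then handle $\xi$.

Lemma 4(c) gives $\max_i\|a_i\|_1^2\lesssim S/m$, which yields (i) for $\zeta$. By Lemma 4(a), the error that $\zeta$ causes in any fitted cell mean has variance $O(\sigma_2^2/m)$. Its contribution to (ii) is thus $O(\sigma_2^2S/m)$. The entries of $C_i$ are bounded, so $v\lesssim S$ and $\delta^2\sigma^2v\lesssim\sigma_1^2v/I+\sigma_2^2S/m$. This proves the last assertion.

For $\Delta^{S\text{-avg}}$,
$$c_{[j]}^2\lesssim\frac j{J^4m}+\frac{j^2}{J^4m(J-j)}.$$
Hence $\|c\|_*\lesssim I^{-1/2}$ and $S\lesssim1/I$, which proves (d). ∎

### B.5 Proof of Proposition 1

Regularity condition (2) follows from the form of $C_i(\theta)$. In this proof, all matrices are evaluated at a general $\eta$ in the box. By Lemma 2 and the Sherman–Morrison formula, $C_i^{-1}$ is bounded on $\ell_\infty$ and $\ell_2$, and the entries of $C_i^{-1}\mathbf 1$ are $O(\omega/J)$. The same bounds hold for their derivatives, and $\mathbf 1^\top C_i^{-1}\mathbf 1\asymp\omega$. Here $\omega\asymp1$ with a random intercept and $\omega=J$ without one.

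For a vector $y$ of cell residuals, a cluster's scores have the forms
$$\tfrac12\{y^\top C_i^{-1}(\partial C_i)C_i^{-1}y-\operatorname{tr}(C_i^{-1}\partial C_i)\}\qquad\text{and}\qquad X_i^\top C_i^{-1}y,$$
plus within-cell terms that do not involve $\beta$. The scores that we divided by $I$ involve $y$ only through $\mathbf 1^\top C_i^{-1}y=O(|y|/\sqrt J)$. At the true $\beta$, each normalized score is therefore an average of $I$ independent terms whose values and derivatives have bounded second moments. By Sobolev's inequality, it is uniformly within $O_p(I^{-1/2})$ of $\Psi$.

It remains to replace $\beta$ by its estimate at $\eta$. Treat the constant structure as a submodel of the duration-specific one. Put
$$b=\widehat\beta(\eta)-\beta,\qquad U=\sum_iG_i^\top C_i^{-1}(Y_i-X_i\gamma-G_i\beta).$$
By (2) and Sobolev's inequality, $E\sup U_g^2\lesssim n_g$ and $E\sup(U^\top e)^2\lesssim I\omega^2$. The normal equations give $b^\top Bb=U^\top b$. With (7), uniformly in $\eta$,
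$$b^\top Bb\lesssim\sum_g\frac{U_g^2}{n_g}+\frac{(U^\top e)^2}{I\omega}=O_p(J).$$
So $G_i(b-te)$ has mean square $O_p(1/I)$ over all cells. The normal equation $e^\top Bb=U^\top e$ then gives $t=O_p(I^{-1/2})$.

Thus the errors in the fitted cell means have root mean square $O_p(I^{-1/2})$, uniformly in $\eta$. By the Cauchy–Schwarz inequality, they change each normalized score by $O_p(I^{-1/2})$. At a root we obtain $|\Psi(\widehat\eta)|=O_p(I^{-1/2})$, and (3) completes the proof. ∎

### B.6 Proof of Theorem 3

In each construction, control outcomes are zero and every treated outcome of cluster $i$ equals a mean-zero variable $R_i$. All treatment effects are then zero.

*Part (a), with $\lambda=I^{-1+1/q}$.* Fix $k>0$ and put $p=k/I$. Let $R_i=p^{-1/q}(D_i-p)$, where the $D_i$ are independent Bernoulli$(p)$ variables. Then $\|R_i\|_{L^q}\le2$. Since $\sum_ia_i^\top x_i=1$,
$$s^2\ge\operatorname{Var}(R_i)/I=(1-p)k^{1-2/q}\lambda^2.$$
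This exceeds any given multiple of $\lambda^2$ when $k$ is large. With probability tending to $e^{-k}$, all $D_i$ vanish. The model then fits exactly with a nonzero effect, so $|T|=\infty$. This use of rare events goes back to Bahadur and Savage (1956).

*Part (a), with $\lambda=I^{-1}\log J$.* Put $z_0=\lceil2k/m\rceil$ and $p=k/(mz_0)\le1/2$. Let the treated potential outcomes equal $D_i-p$ under adoption times $z\le z_0$, and zero otherwise.

Under working independence, $\tilde b_g=c_g/n_g$, and (4) with $w\to\infty$ gives $\alpha_i^*=b_0^r$. By (12), every cluster with $Z_i\le z_0$ has
$$a_i^\top x_i\ge I^{-1}\{\log(J/z_0)-O(\sqrt{\log J})\}\ge\lambda/2,$$
once $J$ exceeds a constant depending on $k$. Hence $s^2\ge k\lambda^2/8$. With probability at least $4^{-k}$, all $D_i$ vanish. The estimate is then a nonzero constant, and $T$ takes a fixed, possibly infinite, value. For $J$ below that constant, use the first construction with a larger $k$.

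In both constructions, a fixed positive probability concentrates at one value, which rules out a normal limit. The conclusion persists if we add independent uniform cell errors whose range tends to zero fast enough. It therefore does not depend on a singular covariance.

*Part (b).* Let the $R_i$ be independent random signs, and put $d_z=2(J-z)/\{mJ(J-1)\}$. Then
$$c^\top\widehat\beta=\sum_id_{Z_i}R_i,\qquad\widehat V=\sum_id_{Z_i}^2(R_i-\bar R_{Z_i})^2,\qquad s^2=m\sum_zd_z^2\asymp\frac1I,$$
where $\bar R_z$ is the mean in sequence $z$. We have $E\widehat V=s^2(m-1)/m$ and $\max_zd_z^2/s^2\to0$. Chebyshev's inequality and Lindeberg's theorem give the result. ∎

## References

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Annals of Mathematical Statistics* **27**, 1115–1122.

Borusyak, K., Jaravel, X. and Spiess, J. (2024). Revisiting event-study designs: robust and efficient estimation. *Review of Economic Studies* **91**, 3253–3285.

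Cattaneo, M. D., Jansson, M. and Newey, W. K. (2018). Inference in linear regression models with many covariates and heteroscedasticity. *Journal of the American Statistical Association* **113**, 1350–1361.

Chen, X. and Li, F. (2025). Model-assisted inference for dynamic causal effects in staggered rollout cluster randomized experiments. arXiv:2502.10939.

Combes, J. M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Communications in Mathematical Physics* **34**, 251–270.

D'Adamo, R. (2018). Cluster-robust standard errors for linear regression models with many controls. arXiv:1806.07314.

Fang, X., Wang, X., Heagerty, P. J., Wang, B. and Li, F. (2025). Model-robust standardization in stepped wedge cluster randomized trials. arXiv:2507.17190.

Hansen, C. B. (2007). Asymptotic properties of a robust variance matrix estimator for panel data when T is large. *Journal of Econometrics* **141**, 597–620.

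Henderson, C. R. (1975). Best linear unbiased estimation and prediction under a selection model. *Biometrics* **31**, 423–447.

Hussey, M. A. and Hughes, J. P. (2007). Design and analysis of stepped wedge cluster randomized trials. *Contemporary Clinical Trials* **28**, 182–191.

Jochmans, K. and Weidner, M. (2019). Fixed-effect regressions on network data. *Econometrica* **87**, 1543–1560.

Kasza, J., Hemming, K., Hooper, R., Matthews, J. N. S. and Forbes, A. B. (2019). Impact of non-uniform correlation structure on sample size and power in multiple-period cluster randomised trials. *Statistical Methods in Medical Research* **28**, 703–716.

Lee, K. M. and Li, F. (2026). Fixed-effects models for causal inference in longitudinal cluster randomized and quasi-experimental trials. arXiv:2604.07756.

Liang, K.-Y. and Zeger, S. L. (1986). Longitudinal data analysis using generalized linear models. *Biometrika* **73**, 13–22.

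Lyu, L. and Wang, B. (2026). Optimizing precision in stepped-wedge designs via machine learning and quadratic inference functions. arXiv:2602.10348.

Wang, B., Wang, X. and Li, F. (2024). How to achieve model-robust inference in stepped wedge trials with model-based methods? *Biometrics* **80**, ujae123. arXiv:2401.15680.

Xia, F., Chan, K. C. G., Voldal, E., Kenny, A., Heagerty, P. J. and Hughes, J. P. (2025). Robust and efficient semiparametric inference for the stepped wedge design. arXiv:2510.08972.
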